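# A short proof of the null limit for testing independence with high-dimensional correlated samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a $p\times n$ matrix-variate normal data matrix, Chen and Liu (2018) proposed a max-type test of independence among the columns and proved that its statistic has a type I extreme value limit under the null. We give a short, self-contained proof of this theorem. When the samples are revealed one at a time, each new set of inner products is exactly Gaussian given the past, so the limit follows from Bonferroni's inequalities and a one-line recursion. Neither the Chen–Stein method nor a moderate deviation theorem is needed. We also reprove the ratio consistency of the variance estimator for correlated samples, with the original rate and threshold constant, under weaker assumptions.

## 1. Introduction

Most procedures for high-dimensional data treat the samples as independent, and in applications such as microarray studies this can fail (Efron, 2009). Let the samples $X_1,\dots,X_n\in\mathbb R^p$ be the columns of a matrix $X\sim N(\mu\mathbf 1',\Sigma\otimes\Psi)$. That is,
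$$X=\mu\mathbf 1'+\Sigma^{1/2}Z\Psi^{1/2},$$
where $Z$ has independent $N(0,1)$ entries. The matrix $\Sigma=(\sigma_{kl})$ describes dependence among variables. The matrix $\Psi=(\psi_{ij})$, with $\psi_{ii}=1$, describes dependence among samples. With $\mu$ and $\Sigma$ unknown, the hypothesis of interest is
$$H_0:\ \Psi=I_n .$$

Chen and Liu (2018), hereafter CL, constructed a tuning-free test of $H_0$ that allows $p$ to be exponentially large. Their main theorem, Theorem 2.4 in the arXiv numbering used here, gives its limiting null distribution. The proof has two parts. The first combines the Chen–Stein method (Arratia, Goldstein and Gordon, 1989) with Cramér-type moderate deviations. The second shows that a thresholding estimator of $\|\Sigma\|_F^2$ is ratio consistent. It rests on a further large deviation estimate and on a lemma proved through entrywise expansions and two seven-case moment calculations.

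The first part follows the usual route to the largest entry of a sample correlation matrix; see Jiang (2004), Cai and Jiang (2011) and Heiny and Kleemann (2023). For spherical distributions, Cai and Jiang (2012) replaced moderate deviations by the exact law and pairwise independence of the correlations, while still using Chen–Stein; see also Hansen (2026). That symmetry is not available for general $\Sigma$.

In this paper we prove the theorem of CL in full, together with the two results on which it depends. There are three simplifications.

1. Given $X_1,\dots,X_{j-1}$, the inner products $X_i'X_j$, $i<j$, are exactly Gaussian under $H_0$. No normal approximation is needed, and a recursion in $j$ replaces Poisson approximation.
2. Centering is kept inside each quadratic form as a projection matrix. One Chernoff bound then controls the centering errors, the conditional covariances and the threshold.
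3. The data-driven threshold is needed only up to a factor $1+o(1)$. Counting overlapping pairs of indices gives this accuracy and replaces both case analyses.

Several ingredients come from earlier work. Deriving a Poisson law from conditional probabilities given the past goes back to Freedman (1974) and Serfling (1975). Bubeck and Ganguly (2018) build a Wishart matrix one vector at a time for a different purpose. Lemma A.1 is the standard signed-weight form of the inequality of Laurent and Massart (2000), and Hornstein et al. (2016) also absorb centering into a quadratic form. The variance count is the usual one for $U$-statistics (Hoeffding, 1948). Splitting covariance entries by size follows Bickel and Levina (2008), Fan, Rigollet and Wang (2015) and CL. The sum-and-difference bound for two exceedances and the mean calculation in Lemma A.2 have counterparts in CL. None of these works is used as a black box.

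We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. Put $H=I_n-\mathbf 1\mathbf 1'/n$ and $E_{ij}=e_ie_j'$, where the $e_i$ are coordinate vectors. The letter $C$ denotes constants that do not depend on $n$, $p$ or any index. Limits are taken as $n,p\to\infty$.

Section 2 defines the test and states the results, and Section 3 discusses them. Appendix A proves the results from two lemmas, which are proved in Appendix B.

## 2. The independence test

### 2.1. The test statistic

Define
$$\hat\Sigma=(\hat\sigma_{kl})=\frac{XHX'}{n-1},\qquad (\hat\psi_{ij})=\frac{HX'XH}{p},\qquad T_{ij}=\hat\psi_{ij}+\frac{\operatorname{tr}\hat\Sigma}{np},$$
and
$$A_p=\frac{p\|\Sigma\|_F^2}{(\operatorname{tr}\Sigma)^2},\qquad B_n=\frac{\|\Psi\|_F^2}{n}.$$
With the estimator $\hat A_p$ defined below, the statistic of CL and its oracle version are
$$\hat T_{n,p}=\frac{p}{\hat A_p}\max_{i<j}\frac{T_{ij}^2}{\hat\psi_{ii}\hat\psi_{jj}},\qquad T_{n,p}=\frac{p}{A_p}\max_{i<j}\frac{T_{ij}^2}{\hat\psi_{ii}\hat\psi_{jj}}.$$

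### 2.2. Estimating $A_p$ when the samples are correlated

Let $\rho_{kl}$ and $\hat\rho_{kl}$ be the correlations associated with $\Sigma$ and $\hat\Sigma$. Set
$$\hat\Psi=\frac{HX'XH}{\operatorname{tr}\hat\Sigma},\qquad \hat B_n=\frac1n\Big(\|\hat\Psi\|_F^2-\frac{(\operatorname{tr}\hat\Psi)^2}{p}\Big).$$
Fix $\delta>\sqrt2$. The matrix $\hat\Sigma_{thr}=(\hat\sigma_{kl,thr})$ has the same diagonal as $\hat\Sigma$, and for $k\ne l$,
$$\hat\sigma_{kl,thr}=\hat\sigma_{kl}\,I\Big\{\frac{|\hat\rho_{kl}|}{1-\hat\rho_{kl}^2}\ge\delta\sqrt{\frac{\hat B_n\log p}{n}}\Big\}.$$
Finally, $\hat A_p=p\|\hat\Sigma_{thr}\|_F^2/(\operatorname{tr}\hat\Sigma_{thr})^2$. We use three conditions.

**(C1)** The eigenvalues of $\Sigma$ and $\Psi$ lie in $[c^{-1},c]$ for a constant $c$.

**(C2)** For some $0<\tau<2$, $\max_k\sum_l|\sigma_{kl}|^\tau\le C$.

**(C3)** For some constants $c_0,\beta>0$, $p\ge c_0n$ and $\log p=o(n^{1-\beta})$.

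CL assume all three. They also impose (C2) on $\Psi$ and require $\log p=o(n^{2/\tau-1})$; we need neither. The following result therefore contains their Theorem 2.1. It does not assume $H_0$.

**Theorem 2.1.** *Assume (C1)–(C3), and let $\kappa=\min(1,2-\tau)$. For every $\delta>\sqrt2$, both $\hat A_p/A_p$ and $\|\hat\Sigma_{thr}\|_F^2/\|\Sigma\|_F^2$ equal*
$$1+O_{\mathbb P}\big((\log p/n)^{\kappa/2}\big).$$

### 2.3. Null distribution and power

Let $F(t)=\exp(-e^{-t/2}/\sqrt{8\pi})$. The next two statements are Proposition 2.3 and Theorem 2.4 of CL.

**Proposition 2.2.** *Assume (C1) and $p\ge c_0n$. Under $H_0$, for every $t\in\mathbb R$,*
$$\mathbb P(T_{n,p}-4\log n+\log\log n\le t)\to F(t).$$

**Theorem 2.3 (main theorem).** *Assume (C1)–(C3). Under $H_0$, for every $t\in\mathbb R$,*
$$\mathbb P(\hat T_{n,p}-4\log n+\log\log n\le t)\to F(t).$$

Hence the test that rejects when $\hat T_{n,p}\ge4\log n-\log\log n+F^{-1}(1-\alpha)$ has asymptotic size $\alpha$.

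The same tools give its power. With $r_i=\sum_{k\ne i}\psi_{ik}$, put
$$D_{ij}=\psi_{ij}-\frac{r_i+r_j}{n}+\frac{n-2}{n^2(n-1)}\sum_{k=1}^n r_k. \tag{2.1}$$

**Corollary 2.4.** *Assume (C1)–(C3). If $\max_{i<j}|D_{ij}|\ge\zeta\sqrt{A_p\log n/p}$ for some fixed $\zeta>2$, the test rejects with probability tending to one.*

## 3. Discussion

The proof uses normality in an essential way, and it does not address other distributions. The minimax lower bounds and the multiple testing procedure of CL are separate results, which we do not revisit.

Corollary 2.4 corrects Theorem 2.5 in the arXiv version of CL, where the signal is defined with $-1$ in place of $n-2$ in (2.1). To see that a correction is needed, take $\Sigma=I_p$, $p=n^3$ and $\psi_{ij}=1/n$ for $i\ne j$. All their conditions hold with $\tau=1$, and their signal has absolute value $(n-1)/n^2\gg\sqrt{\log n/p}$. However, $H\Psi H=(1-1/n)H$, and $\hat T_{n,p}$ is a scale-invariant function of $XH$. The statistic thus has exactly its null distribution, and the power tends to $\alpha$. In this example $D_{ij}=0$. The main theorem is not affected.

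## Appendix A. Proofs of the results in Section 2

All the statistics depend on $X$ only through $XH$, so we take $\mu=0$. By (C1), $\operatorname{tr}\Sigma$ and $\|\Sigma\|_F^2$ are of exact order $p$, and $1\le A_p,B_n\le C$.

Let $\nu_1,\dots,\nu_n\in[0,c]$ be the eigenvalues of $H\Psi H$, and put $\omega=\mathbf 1/\sqrt n$. Then
$$\begin{aligned}
\sum_i\nu_i&=\operatorname{tr}(H\Psi)=n-\omega'\Psi\omega=n+O(1),\\
\sum_i\nu_i^2&=\operatorname{tr}\{(H\Psi)^2\}=nB_n-2\|\Psi\omega\|^2+(\omega'\Psi\omega)^2\in[nB_n-C,\ nB_n].
\end{aligned}\tag{A.1}$$

The only concentration inequality we use is the following.

**Lemma A.1.** *Assume (C1). Let $L$ and $M$ be symmetric matrices of orders $p$ and $n$, and put*
$$Q=\operatorname{tr}(LXMX'),\qquad v=\operatorname{tr}\{(L\Sigma)^2\}\operatorname{tr}\{(M\Psi)^2\},\qquad b=c^2\|L\|\|M\|.$$
*Then $\mathbb EQ=\operatorname{tr}(L\Sigma)\operatorname{tr}(M\Psi)$, and for $x>0$,*
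$$\mathbb P\big(|Q-\mathbb EQ|>2\sqrt{vx}+2bx\big)\le2e^{-x}.$$

### A.1. Proof of Theorem 2.1

Apply Lemma A.1 with $L=(e_ke_l'+e_le_k')/2$ and $M=H/(n-1)$. Then $Q=\hat\sigma_{kl}$ and $b\le C/n$. By (A.1),
$$\mathbb EQ=\sigma_{kl}+O(1/n),\qquad v\le\frac{\sigma_{kk}\sigma_{ll}(1+\rho_{kl}^2)}{2}\cdot\frac{nB_n}{(n-1)^2}.$$
Hence, for $x\ge1$,
$$\mathbb P\Big(|\hat\sigma_{kl}-\sigma_{kl}|>\sqrt{2xB_n\sigma_{kk}\sigma_{ll}(1+\rho_{kl}^2)/n}+Cx/n\Big)\le2e^{-x}.\tag{A.2}$$
Put $\lambda=\sqrt{B_n\log p/n}$, which tends to zero. Taking $x=3\log p$ and a union bound shows that, with probability tending to one,
$$\max_{k,l}|\hat\sigma_{kl}-\sigma_{kl}|\le C\lambda.\tag{A.3}$$
In particular, $\operatorname{tr}\hat\Sigma/\operatorname{tr}\Sigma=1+O_{\mathbb P}(\lambda)$. The next lemma locates the threshold.

**Lemma A.2.** *Under (C1) and (C3), $\hat B_n=B_n+(A_p-1)n/p+o_{\mathbb P}(1)$.*

Fix $\varepsilon\in(0,1)$ with $\delta(1-\varepsilon)-\varepsilon>\sqrt2$. Let $\mathcal E$ be the event that (A.3) holds and the threshold $\delta\sqrt{\hat B_n\log p/n}$ lies in $[\delta(1-\varepsilon)\lambda,\,C\lambda]$. Since $0\le(A_p-1)n/p\le C$, Lemma A.2 gives $\mathbb P(\mathcal E)\to1$.

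On $\mathcal E$, every entry deleted by thresholding has $|\hat\sigma_{kl}|\le C\lambda$. So $|\hat\sigma_{kl,thr}-\sigma_{kl}|\le C\lambda$ for all $k,l$, and
$$\Delta_{kl}:=|\hat\sigma_{kl,thr}^2-\sigma_{kl}^2|\le C\lambda(|\sigma_{kl}|+\lambda).$$
Call $(k,l)$ *spurious* if $|\rho_{kl}|\le\varepsilon\lambda$ and the entry is not deleted. For large $n$ this forces $k\ne l$.

*Pairs that are not spurious.* Either $\lambda\le C|\sigma_{kl}|$, or else $|\sigma_{kl}|\le C\lambda$ and $\Delta_{kl}=\sigma_{kl}^2$. In both cases, on $\mathcal E$,
$$\Delta_{kl}\le C|\sigma_{kl}|\min(\lambda,|\sigma_{kl}|)\le C\lambda^\kappa|\sigma_{kl}|^{2-\kappa}\le C\lambda^\kappa|\sigma_{kl}|^\tau .$$
By (C2), these pairs contribute at most $Cp\lambda^\kappa$ in total.

*Spurious pairs.* On $\mathcal E$, such a pair has $\Delta_{kl}\le C\lambda^2$ and $\hat\rho_{kl}=O(\lambda)$, and all sample variances are within a factor $1+O(\lambda)$ of the true ones. Since the entry passed the threshold,
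$$|\hat\sigma_{kl}-\sigma_{kl}|\ge\{\delta(1-\varepsilon)-\varepsilon-o(1)\}\,\lambda\sqrt{\sigma_{kk}\sigma_{ll}}.$$
When $|\rho_{kl}|\le\varepsilon\lambda$ and $x=\log p$, the deviation in (A.2) is at most $\{\sqrt2+o(1)\}\lambda\sqrt{\sigma_{kk}\sigma_{ll}}$. Both $o(1)$ terms are deterministic and uniform in $k,l$. So for large $n$, the probability that $\mathcal E$ occurs and a given pair is spurious is at most $2/p$.

Adding the two contributions,
$$\mathbb E\Big(I_{\mathcal E}\sum_{k,l}\Delta_{kl}\Big)\le Cp\lambda^\kappa+C\lambda^2p^2\cdot\frac2p\le Cp\lambda^\kappa .$$
Markov's inequality gives $\|\hat\Sigma_{thr}\|_F^2/\|\Sigma\|_F^2=1+O_{\mathbb P}(\lambda^\kappa)$. The claim for $\hat A_p$ follows because $\operatorname{tr}\hat\Sigma_{thr}=\operatorname{tr}\hat\Sigma=\{1+O_{\mathbb P}(\lambda)\}\operatorname{tr}\Sigma$. ∎

### A.2. Proof of Proposition 2.2 and Theorem 2.3

Assume $H_0$, (C1) and $p\ge c_0n$, so that the $X_i$ are independent $N(0,\Sigma)$ vectors. For $L\in\{I_p,\Sigma\}$ and any $n\times n$ matrix $M$, Lemma A.1 with $x=4\log n\le Cp$ gives
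$$\mathbb P\Big(|\operatorname{tr}(LXMX')-\operatorname{tr}(L\Sigma)\operatorname{tr}M|>C\|M\|_F\sqrt{p\log n}\Big)\le2n^{-4}.\tag{A.4}$$
Symmetry of $M$ is not required: passing to its symmetric part preserves the traces and does not increase $\|M\|_F$.

**Step 1: the largest inner product.** Fix $t$, and let
$$W_{ij}=\frac{X_i'X_j}{\|\Sigma\|_F},\qquad u=\sqrt{4\log n-\log\log n+t},\qquad q=G(u),$$
where $G(y)=\mathbb P(|N(0,1)|>y)$. Recall that $G(y)\le2e^{-y^2/2}$ for $y>0$, and that $G(y)\sim\sqrt{2/\pi}\,y^{-1}e^{-y^2/2}$ as $y\to\infty$. In particular, $\binom n2q\to e^{-t/2}/\sqrt{8\pi}$.

Let $\mathbb P_j$ denote conditional probability given $X_1,\dots,X_{j-1}$. Under $\mathbb P_j$, the vector $(W_{ij})_{i<j}$ is centered Gaussian with covariances
$$K_{ik}=X_i'\Sigma X_k/\|\Sigma\|_F^2 .$$
By (A.4) with $L=\Sigma$ and $M=E_{ik}$, the event
$$\mathcal G_j=\Big\{\max_{i,k<j}|K_{ik}-I\{i=k\}|\le\eta\Big\},\qquad \eta=C\sqrt{\log n/p},$$
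has probability at least $1-2n^{-2}$. Since $\eta u^2\to0$, we have uniformly on $\mathcal G_j$
$$\mathbb P_j(|W_{ij}|>u)=G(u/\sqrt{K_{ii}})=\{1+o(1)\}q .$$
If $i\ne k$ and both $|W_{ij}|$ and $|W_{kj}|$ exceed $u$, then one of $|W_{ij}\pm W_{kj}|$ exceeds $2u$. On $\mathcal G_j$, both $W_{ij}\pm W_{kj}$ have conditional variance at most $2+4\eta$, so
$$\mathbb P_j(|W_{ij}|>u,\ |W_{kj}|>u)\le4e^{-u^2/(1+2\eta)}=O(n^{-4}\log n).$$
The first two Bonferroni inequalities now give, uniformly in $j\le n$ and on $\mathcal G_j$,
$$h_j:=\mathbb P_j\Big(\max_{i<j}|W_{ij}|>u\Big)=(j-1)q+o(1/n).$$

Let $\pi_j$ be the probability that $|W_{ik}|\le u$ for all $i<k\le j$, with $\pi_1=1$. Conditioning on the first $j-1$ samples yields
$$\big|\pi_j-\{1-(j-1)q\}\pi_{j-1}\big|\le\mathbb E|h_j-(j-1)q|=o(1/n),$$
uniformly in $j$. The factors $1-(j-1)q$ lie in $[0,1]$ for large $n$, so the errors add up to $o(1)$. Therefore
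$$\mathbb P\Big(\max_{i<j}W_{ij}^2\le u^2\Big)=\pi_n=\prod_{j=2}^n\{1-(j-1)q\}+o(1)=e^{-\binom n2q}+o(1)\to F(t).\tag{A.5}$$

**Step 2: centering and scaling.** By definition,
$$pT_{ij}=\operatorname{tr}(XM_{ij}X'),\qquad M_{ij}=HE_{ij}H+\frac{H}{n(n-1)},\qquad p\hat\psi_{ii}=\operatorname{tr}(XHE_{ii}HX').\tag{A.6}$$
For $i\ne j$, the matrix $M_{ij}-E_{ij}$ has trace $-1/n+1/n=0$. Its Frobenius norm is at most $3/\sqrt n$, because $\|He_i-e_i\|=1/\sqrt n$. The matrix $HE_{ii}H$ has trace and Frobenius norm $1-1/n$.

Put $a_i=p\hat\psi_{ii}/\operatorname{tr}\Sigma$. Applying (A.4) with $L=I_p$ to these matrices and taking a union bound,
$$\max_{i<j}\Big|\frac{pT_{ij}}{\|\Sigma\|_F}-W_{ij}\Big|+\max_i|a_i-1|=O_{\mathbb P}\big(\sqrt{\log n/n}\big).$$
By (A.5), $\max_{i<j}W_{ij}^2=O_{\mathbb P}(\log n)$. Hence
$$T_{n,p}=\max_{i<j}\frac{(pT_{ij}/\|\Sigma\|_F)^2}{a_ia_j}=\max_{i<j}W_{ij}^2+O_{\mathbb P}\big(n^{-1/2}(\log n)^{3/2}\big).\tag{A.7}$$
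Together with (A.5), this proves Proposition 2.2.

**Step 3: replacing $A_p$.** Under (C1)–(C3), Theorem 2.1 gives
$$\hat T_{n,p}-T_{n,p}=(A_p/\hat A_p-1)\,T_{n,p}=O_{\mathbb P}(n^{-\beta\kappa/2}\log n)=o_{\mathbb P}(1).$$
This proves Theorem 2.3. ∎

### A.3. Proof of Corollary 2.4

The identities (A.6) and the first equality in (A.7) hold for every $\Psi$. Expanding $H$ gives $\operatorname{tr}(M_{ij}\Psi)=D_{ij}$ for $i\ne j$, and $\operatorname{tr}(HE_{ii}H\Psi)=1+O(n^{-1/2})$. By Lemma A.1,
$$\operatorname{tr}(XMX')=\operatorname{tr}\Sigma\cdot\operatorname{tr}(M\Psi)+O_{\mathbb P}(\sqrt p)$$
whenever $\|M\|_F\le C$. For a deterministic pair $(i,j)$ maximizing $|D_{ij}|$, we obtain
$$pT_{ij}/\|\Sigma\|_F=D_{ij}\sqrt{p/A_p}+O_{\mathbb P}(1),\qquad a_ia_j=1+o_{\mathbb P}(1).$$
With Theorem 2.1, this gives $\hat T_{n,p}\ge\{\zeta^2-o_{\mathbb P}(1)\}\log n$. The claim follows since $\zeta^2>4$. ∎

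## Appendix B. Proofs of the two lemmas

### B.1. Proof of Lemma A.1

Diagonalize $\Sigma^{1/2}L\Sigma^{1/2}$ and $\Psi^{1/2}M\Psi^{1/2}$. By the orthogonal invariance of $Z$, the variable $Q$ has the law of $\sum_mw_mz_m^2$. Here the $z_m$ are independent $N(0,1)$ variables, and the $w_m$ are the products of an eigenvalue of the first matrix with an eigenvalue of the second. This gives the mean, as well as $\sum_m w_m^2=v$ and $|w_m|\le b$.

We may assume $v>0$. For $0<s<1/(2b)$,
$$\log\mathbb Ee^{\pm s(Q-\mathbb EQ)}=\sum_m\sum_{r\ge2}\frac{(\pm2sw_m)^r}{2r}\le\frac{s^2v}{1-2sb}.$$
Take $s=\sqrt x/(\sqrt v+2b\sqrt x)$, for which the right side equals $s\sqrt{vx}$. By Markov's inequality, each tail has probability at most
$$\exp\{s\sqrt{vx}-s(2\sqrt{vx}+2bx)\}=e^{-x}.\qquad ∎$$

### B.2. Proof of Lemma A.2

Since $\operatorname{tr}\hat\Psi=n-1$,
$$\hat B_n=\frac{S}{n(\operatorname{tr}\hat\Sigma)^2}-\frac{(n-1)^2}{np},\qquad S=\|HX'XH\|_F^2.\tag{B.1}$$
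Choose an orthogonal matrix $U$ with $U'H\Psi HU=\operatorname{diag}(\nu_1,\dots,\nu_n)$. The columns of $XHU$ are independent with laws $N(0,\nu_i\Sigma)$. So $S$ has the law of
$$\sum_i\nu_i^2\|Y_i\|^4+\sum_{i\ne j}\nu_i\nu_j(Y_i'Y_j)^2,$$
where the $Y_i$ are independent $N(0,\Sigma)$ vectors.

We have $\mathbb E\|Y_1\|^4=(\operatorname{tr}\Sigma)^2+2\|\Sigma\|_F^2$ and $\mathbb E(Y_1'Y_2)^2=\|\Sigma\|_F^2$. By (A.1),
$$\frac{\mathbb ES}{n(\operatorname{tr}\Sigma)^2}=\frac1n\sum_i\nu_i^2+\frac{A_p}{np}\Big\{\Big(\sum_i\nu_i\Big)^2+\sum_i\nu_i^2\Big\}=B_n+\frac{nA_p}{p}+o(1).$$

The first sum has $n$ independent terms, and $\mathbb E\|Y_1\|^8\le Cp^4$. In the second sum, terms with disjoint indices are independent. Only $O(n^3)$ pairs of terms share an index, and $\mathbb E(Y_1'Y_2)^4=3\,\mathbb E(Y_1'\Sigma Y_1)^2\le Cp^2$. Therefore
$$\operatorname{Var}S\le C(np^4+n^3p^2)=O(np^4).$$

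Chebyshev's inequality gives
$$\frac{S}{n(\operatorname{tr}\Sigma)^2}=B_n+\frac{nA_p}{p}+o_{\mathbb P}(1).$$
The right side is bounded in probability, and $\operatorname{tr}\hat\Sigma/\operatorname{tr}\Sigma\to1$ in probability by (A.3). Substituting into (B.1) proves the lemma. ∎
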